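\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}

\title{Algorithmically determining the representativity of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedlocal}{Theorem \ref{local}}
\newtheorem*{namedlist}{Theorem \ref{list}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\DeclareMathOperator{\girth}{girth}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
We show that the representativity of a knot in $S^3$ is attained on one of a finite collection of closed surfaces that can be constructed from a diagram of the knot. It follows that the representativity of every knot is computable.
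\end{abstract}

\maketitle

\section{Introduction}

A knot can be drawn on many closed surfaces in $S^3$, and one may ask how densely it can be made to wind around one of them. This is measured by its representativity, an invariant due to Makoto Ozawa \cite{ozawa}. If $K$ is a non-trivial knot lying on a closed connected surface $F \subseteq S^3$, let $r(F,K)$ be the minimum of $|\partial D \cap K|$ over all compression discs $D$ for $F$. The \emph{representativity} of $K$ is
$$r(K) = \max_{F \supseteq K} r(F,K).$$
Any one surface gives a lower bound for $r(K)$, but an upper bound has to account for all surfaces of every genus. We show that finitely many suffice, and that they can be found.

\begin{theorem} \label{main}
There is an algorithm which, given a non-trivial knot $K$ in $S^3$, constructs closed connected surfaces $F_1, \ldots, F_n$ containing $K$ and computes the numbers $r(F_i,K)$. These have the property that if $F$ is any closed connected surface containing $K$ with $r(F,K) \geq 2$, then $r(F,K) = r(F_i,K)$ for some $i$.
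\end{theorem}

Every non-trivial knot has $r(K) \geq 2$ \cite{ozawa}, so we obtain the following.

\begin{corollary} \label{maincor}
The representativity of a non-trivial knot in $S^3$ is computable.
\end{corollary}

The input is a diagram of $K$, and satellite knots are allowed. We give no estimate for the running time, and we do not treat links or spatial graphs.

Much of the interest in representativity comes from the lower bounds that it provides. It is at most the bridge number \cite{ozawa}, and Ryan Blair and Ozawa showed that it is at most half the trunk \cite{blairozawa}. John Pardon's solution of Gromov's distortion problem \cite{pardon} bounds the distortion of $K$ below by a constant multiple of $r(K)$. Corentin Lunel and Arnaud de Mesmay \cite{lunel} proved a similar bound for the treewidth of any diagram of $K$. Exact values have been found one family at a time. Ozawa determined them for torus knots, 2-bridge knots and composite knots \cite{ozawa}, and Thomas Kindred for alternating knots \cite{kindred}. Rom\'an Aranda, Seungwon Kim and Maggy Tomova \cite{akt} dealt with cables whose cabling slope is not a boundary slope of the companion. To our knowledge, no algorithm was known even for deciding whether a hyperbolic knot has $r(K) = 2$.

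If $r(F,K) \geq 2$ then $F$ meets the exterior of $K$ in an essential surface, so it is natural to use normal surface theory. Two difficulties arise. The first is that these essential surfaces can have unbounded genus; for instance, one may take two parallel copies of each of the Seifert surfaces found by Herbert Lyon \cite{lyon}. The usual remedy, due to William Jaco and Ulrich Oertel \cite{jo}, is to pass to a normal summand. However, their theorem only tells us that the summand is essential. It says nothing about how often the compression discs of the associated closed surface cross $K$.

We get around this by expressing $r(F,K)$ as the girth of a graph in the universal cover of the exterior, and proving that this girth depends on a bounded amount of combinatorial information. The complement of a normal surface consists of a bounded number of exceptional pieces together with an $I$-bundle. This familiar decomposition underlies the branched surfaces of \cite{fo} and the parallelity bundles of \cite{lack}. We keep the exceptional pieces and those components of the bundle that have at most $N$ cells, and call the result the $N$-model. The terms in the next two statements are defined in Section 2.

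\begin{namedlocal}
Let $s$ be a non-annular slope on the exterior $M$ of a non-trivial knot, and let $\T$ be a triangulation of $M$ with one vertex on $\partial M$. There is a number $N$, computable from $\T$ and $s$, such that any two least weight essential marked surfaces of slope $s$ with isomorphic $N$-models have the same girth.
\end{namedlocal}

The normal surfaces with a given model form a set that is definable in the first order theory of the integers with addition and order. We can therefore find one surface with each model that occurs. A theorem of Jeffrey Tollefson \cite{tol} ensures that the surfaces we need from this search are again essential and of least weight. His theorem was used in a related way by Nathan Dunfield, Stavros Garoufalidis and Hyam Rubinstein \cite{dgr} to count closed essential surfaces. The outcome for us is the following.

\begin{namedlist}
Let $s$ be a non-annular slope on the exterior $M$ of a non-trivial knot. One can construct a finite list of marked surfaces of slope $s$ with the following property. For each essential marked surface $S$ of slope $s$, there is an essential marked surface $S'$ on the list such that:
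\begin{enumerate}
\item $\girth(S') = \girth(S)$.
\item $S'$ and $S$ have the same number of marked annuli.
\item If $S$ has exactly two boundary curves then so does $S'$.
\end{enumerate}
\end{namedlist}

The second difficulty is the slope of a cabling annulus, to which these theorems do not apply. For a cable knot we pass to the exterior of the companion, where the corresponding slope is non-annular. The price is that surfaces there may have arbitrarily many boundary curves, and marked surfaces are set up to allow for this.

Section 2 contains definitions and the results that we quote. Theorem \ref{local} is proved in Section 3. In Section 4 we prove Theorem \ref{list}, treat cable knots and assemble the algorithm.

\section{Preliminaries}

Throughout, $M$ is the exterior of a non-trivial knot $K$ and $\wt M$ is its universal cover. A slope on $\partial M$ is \emph{integral} if it meets the meridian once. A compact, orientable, properly embedded surface is \emph{essential} if it is incompressible and boundary incompressible and has no sphere or disc components. It need not be connected. A slope is \emph{annular} if it is the boundary slope of an essential annulus in $M$. We use two standard facts.

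\begin{itemize}
\item[(F1)] Each component of the preimage in $\wt M$ of an essential surface is simply connected, and meets each component of $\partial \wt M$ in at most one line. Cutting $\wt M$ along this preimage gives simply connected pieces. The same is true with a cable space in place of $M$.
\item[(F2)] The only annular slopes are the meridian of a composite knot and the slope of the cabling annulus of a torus knot or cable knot, which is integral. If $g \in \pi_1(M)$ represents a non-annular slope, then $g$ preserves exactly one component of $\partial \wt M$.
\end{itemize}

The first follows from the loop theorem and doubling. The second follows from the theory of the characteristic submanifold \cite{jsh}. Indeed, a second invariant component would give an essential singular annulus. This can be homotoped to be vertical in a Seifert fibred piece containing $\partial M$, so $g$ would represent the fibre slope, which is annular.

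When a closed surface $F$ contains $K$, we always arrange that it meets the regular neighbourhood of $K$ in an annulus. Then $F \cap M$ has two boundary curves, of integral slope.

\begin{lemma} \label{ess}
If $r(F,K) \geq 2$ then $F \cap M$ is essential.
\end{lemma}

\noindent \textbf{Proof.} As $K$ is non-trivial, it does not lie in a disc in $F$. So $F \cap M$ has no disc components, and a compression disc for $F \cap M$ would be one for $F$ that misses $K$. An orientable incompressible surface in $M$ that is boundary compressible has a boundary parallel annulus as a component. In that case $F$ would bound a solid torus with a meridian disc that meets $K$ once. \hfill $\square$

\begin{define}
A \emph{marked surface of slope $s$} is a compact properly embedded surface $S \subseteq M$ whose boundary is a positive even number of curves of slope $s$, together with a choice of one or two of the annuli into which $\partial S$ cuts $\partial M$. These are the \emph{marked annuli}.
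\end{define}

Since $H_2(M,\partial M;\mathbb{Z}/2)$ injects into $H_1(\partial M;\mathbb{Z}/2)$, a marked surface is null-homologous mod 2. It is therefore two-sided, and so orientable. We write $X$ for $M$ cut along $S$, and $\partial_h X$ for the two copies of $S$ in $\partial X$.

\begin{define}
Let $S$ be an essential marked surface, and cut $\wt M$ along the preimage of $S$. A \emph{sheet} is a component of the preimage of $\partial_h X$. A \emph{strip} is a component of the preimage of one of the annuli of $X \cap \partial M$, and it is \emph{marked} if that annulus is. Let $\Gamma(S)$ be the graph with a vertex for each sheet and an edge for each marked strip, joining the two sheets that the strip meets. Define $\girth(S)$ to be the least length of a cycle in $\Gamma(S)$, or $\infty$ if there is no cycle.
\end{define}

By (F1), the two sheets that meet a strip are distinct. Closed components of $S$ contribute only isolated vertices, so deleting them does not change the girth. An edge path is \emph{reduced} if it does not backtrack.

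\begin{proposition} \label{rgirth}
Let $F$ be a closed connected surface containing $K$, and suppose that $S = F \cap M$ is essential. Mark both annuli. Then $r(F,K) = \girth(S)$.
\end{proposition}

\noindent \textbf{Proof.} We may identify $X$ with $S^3$ cut along $F$, so that the cores of the marked annuli are the two copies of $K$. Let $D$ be a compression disc with $\partial D$ in minimal position with respect to $K$. Since $S$ is incompressible, $\partial D$ meets $K$. A lift of $\partial D$ is a closed curve, and it determines a closed edge path in $\Gamma(S)$ of length $|\partial D \cap K|$. This path is reduced, since $\partial D$ and $K$ form no bigons. Hence $\girth(S) \leq r(F,K)$.

Conversely, a cycle of length $m$ is traced out by a closed curve that runs through $m$ sheets and crosses each of $m$ distinct strips once. Its projection is a loop in $\partial X$ that crosses $K$ exactly $m$ times. This loop is essential in $\partial X$, because its lift crosses the core of a strip once, and it is null-homotopic in $X$. The loop theorem now gives a compression disc whose boundary crosses $K$ at most $m$ times. The bound comes from the usual tower proof \cite[Theorem 3.1]{hatcher}. The curve chosen at the top of the tower bounds a complementary region of a generic closed curve in a sphere, so it runs at most once along each arc of that curve. Each subsequent cut and paste only discards or reorders arcs. \hfill $\square$\\

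The group $\pi_1(M)$ acts on $\Gamma(S)$. The next two lemmas will be used together to move a shortest cycle into a region that we control.

\begin{lemma} \label{double}
Let $\pi$ be a reduced path of length $a \geq 1$ in $\Gamma(S)$. If some $h \in \pi_1(M)$ fixes both endpoints of $\pi$ but not its first edge, then $\girth(S) \leq 2a$.
\end{lemma}

\noindent \textbf{Proof.} The paths $\pi$ and $h\pi$ are distinct and reduced, and have the same endpoints. So their union, which has at most $2a$ edges, is not a tree. \hfill $\square$\\

Let $\wt X$ be a component of $\wt M$ cut along the preimage of $S$. A \emph{wall} is a properly embedded surface $\lambda \times [0,1] \subseteq \wt X$, where $\lambda$ is a connected 1-manifold, $\lambda \times \{0\}$ and $\lambda \times \{1\}$ lie in distinct sheets, and $\partial\lambda \times [0,1]$ lies in unmarked strips. A locally finite family of disjoint walls cuts $\wt X$ into \emph{chambers}.

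\begin{lemma} \label{cut}
For any such family of walls, the intersection of a sheet with a chamber is connected or empty. Moreover, a cycle of length $m$ in $\Gamma(S)$ whose strips lie in $\wt X$ satisfies one of the following:
\begin{enumerate}
\item All of its strips lie in one chamber.
\item It has a subpath of length $a$, with $1 \leq a \leq m/2$, whose strips lie in one chamber and whose endpoints are the two sheets of a wall of that chamber.
\end{enumerate}
\end{lemma}

\noindent \textbf{Proof.} Since $\wt X$ is simply connected, each wall separates it, and the chambers are the vertices of a tree. The walls meet a sheet in disjoint separating curves, at most one for each wall. Points of the sheet that are separated by such a curve lie on opposite sides of the corresponding wall. This proves the first statement.

The chambers that contain strips of the cycle span a finite subtree. If (1) fails then this subtree has at least two leaves, and one of them contains at most $m/2$ of the strips. One wall of this chamber separates it from the rest of the subtree. Take a maximal subpath with strips in this chamber. The sheet at either end of the subpath meets both sides of the wall, so it is one of the two sheets of the wall. The two end sheets are distinct, as the subpath is not the whole cycle. \hfill $\square$\\

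We now turn to normal surfaces, for which \cite{mat} is a general reference. As is customary, the tetrahedra of a triangulation need not be embedded. We use three facts from the paper of Jaco and Eric Sedgwick \cite{js}. One can construct a triangulation $\T$ of $M$ with exactly one vertex on $\partial M$. Each slope is then represented by a unique normal curve, up to normal isotopy. Finally, one can compute a finite set of slopes that contains the boundary slope of every essential surface.

The \emph{weight} of a map from a surface to $M$, in general position, is the number of points sent to the 1-skeleton. An essential surface is \emph{least weight} if it is normal and has minimal weight in its isotopy class. Every essential surface is isotopic to a least weight one.

\begin{theorem}[Tollefson, Theorem 4.2 of \cite{tol}] \label{tolthm}
Let $S$ be a least weight essential surface. If $S'$ is an orientable normal surface, all of whose normal disc types occur in $S$, then $S'$ is essential and least weight.
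\end{theorem}

\begin{theorem}[Freedman--Hass--Scott \cite{fhs}, Jaco--Rubinstein \cite{jr}] \label{jrthm}
Let $S$ be a least weight essential surface. Then no map $(S,\partial S) \to (M,\partial M)$ that is homotopic to the inclusion, as a map of pairs, has smaller weight than $S$.
\end{theorem}

To see how this form follows from the cited work, homotope each component to have least PL area, and hence least weight in its homotopy class. Each is then an embedding or double covers an embedded one-sided surface, and their images are pairwise disjoint or equal. A small perturbation gives an embedded surface of the same weight, and this is isotopic to $S$ by \cite{wald}.

Let $S$ be a normal marked surface of slope $s$, not necessarily essential. The triangulation induces a cell structure on $X$. We call the 1-cells that lie in edges of $\T$ \emph{segments}. A 3-cell that lies between two normally parallel discs is a \emph{prism}. It is a product of a disc with an interval, and its segments are fibres.

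A \emph{core cell} is a 3-cell that either is not a prism or meets a marked annulus. Let $Y_0$ be the union of the core cells. Sharing a 2-cell generates an equivalence relation on the remaining prisms, and we call the equivalence classes \emph{blocks}. The \emph{size} of a block is its number of prisms.

\begin{define}
The \emph{$N$-model} of $S$ is the subcomplex $Y$ of $X$ formed by $Y_0$ and all blocks of size at most $N$ that meet $Y_0$. An \emph{isomorphism} of models is a cellular homeomorphism that preserves the marked annuli, and that is induced on each 3-cell by a normal isotopy of the tetrahedron containing it. A segment of $Y$ is \emph{exposed} if it lies in some 3-cell of $X$ that is not in $Y$.
\end{define}

All of the 3-cells around a segment that is not in $Y_0$ belong to a single block. It follows that an exposed segment lies in $Y_0$ and in a prism of a block of size greater than $N$. Also, a segment of $Y$ is exposed exactly when the 3-cells of $Y$ fail to occupy all of the dihedral angles around it. So isomorphisms preserve exposed segments.

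We call a quantity \emph{bounded} if it has an upper bound that can be computed from $\T$ and $s$ alone. Each tetrahedron contains at most six 3-cells that are not prisms. Each curve of $\partial S$ is a copy of one fixed normal curve, so each marked annulus has a bounded number of cells. Hence the number of core cells is bounded, as is the number of blocks that meet $Y_0$. For given $N$ there are therefore only finitely many possible $N$-models up to isomorphism, and we can write down a finite list of complexes that includes them all.

\section{Localising the girth}

This section contains the proof of the following theorem.

\begin{theorem} \label{local}
Let $s$ be a non-annular slope on the exterior $M$ of a non-trivial knot, and let $\T$ be a triangulation of $M$ with one vertex on $\partial M$. There is a number $N$, computable from $\T$ and $s$, such that any two least weight essential marked surfaces of slope $s$ with isomorphic $N$-models have the same girth.
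\end{theorem}

Let $S$ be a least weight essential marked surface of slope $s$. Since $s$ is non-annular, each component of $S$ with boundary has negative Euler characteristic.

A prism of a block $B$ meets $Y_0$ in a union of fibres. Remove from the union of the prisms of $B$ a small open regular neighbourhood of $Y_0$, chosen to respect the fibres. What remains is an $I$-bundle $L_B$ over a compact connected surface. Its frontier in $X$ consists of annuli and rectangles that are unions of fibres, and it is disjoint from the marked annuli.

Let $W$ be a component of $L_B \cap \partial_h X$, and let $\wt W$ be a component of its preimage. The fibres that start on $\wt W$ end on a connected surface $\wt W'$, which may be $\wt W$ itself. Let $P$ and $P'$ be the sheets containing $\wt W$ and $\wt W'$. Let $H \leq \pi_1(M)$ be the stabiliser of $\wt W$, that is, the image of $\pi_1(W)$. Then $H$ preserves each of $P$ and $P'$.

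\begin{lemma} \label{large}
There is a number $N$, computable from $\T$ and $s$, with the following property. If $B$ has size greater than $N$ and $P$ has non-empty boundary, then:
\begin{enumerate}
\item $H$ does not preserve any boundary line of $P$.
\item $P \neq P'$.
\end{enumerate}
\end{lemma}

We postpone the proof to the end of the section. Fix this value of $N$, let $Y$ be the $N$-model of $S$, and call a block \emph{large} if its size exceeds $N$.

Consider closed paths in $Y$ made from the following pieces. A path $\beta_i$ crosses a marked annulus from one boundary curve to the other. A path $\gamma_i$ lies in $Y \cap \partial_h X$. If its endpoints are on $\partial M$, we call it \emph{essential} when it cannot be homotoped in $M$ into $\partial M$, keeping its endpoints fixed. A path $\delta$ runs along an exposed segment.

A \emph{circuit of length $m \geq 1$} is a closed path
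$$\beta_1 \gamma_1 \beta_2 \gamma_2 \cdots \beta_m \gamma_m$$
that is null-homotopic in $M$ and in which every $\gamma_i$ is essential. A \emph{half-circuit of length $a \geq 1$} is a closed path
$$\gamma_0 \beta_1 \gamma_1 \cdots \beta_a \gamma_a \delta$$
that is null-homotopic in $M$ and in which $\gamma_1, \ldots, \gamma_{a-1}$ are essential. Neither is required to be embedded. Let $\mu(Y)$ be the least number that is either the length of a circuit or twice the length of a half-circuit, or $\infty$ if there is no such number.

\begin{proposition} \label{formula}
$\girth(S) = \mu(Y)$.
\end{proposition}

\noindent \textbf{Proof.} By (F1), a path $\gamma_i$ is essential exactly when its lifts join distinct boundary lines of a sheet. So a circuit of length $m$ lifts to a closed reduced path of length $m$ in $\Gamma(S)$, and this contains a cycle. A half-circuit of length $a$ lifts to a reduced path of length $a$ between the sheets $P$ and $P'$ at the two ends of a lift of $\delta$. This segment lies in a prism of a large block, and $P$ has boundary. By Lemma \ref{large}, the corresponding group $H$ contains an element that fixes $P$ and $P'$ and moves the first edge of the path. Lemma \ref{double} then gives $\girth(S) \leq 2a$. Hence $\girth(S) \leq \mu(Y)$.

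For the reverse inequality, take a cycle of length $m$ in $\Gamma(S)$, with strips in $\wt X$. Consider the lifts to $\wt X$ of the bundles $L_B$, with $B$ large, that meet a sheet with boundary. By Lemma \ref{large}, the components of their frontiers are walls. Each of these lifts is itself a chamber, and it contains no marked strip. So if a chamber contains a marked strip, then its intersection with any sheet with boundary projects into a regular neighbourhood of $Y$. By Lemma \ref{cut}, each such intersection is connected.

If all of the strips of the cycle lie in one chamber, we join consecutive strips by paths that lie in that chamber and in the intervening sheets. Projecting to $X$ and retracting onto $Y$ gives a circuit of length $m$.

Otherwise, Lemma \ref{cut} provides a subpath of length $a \leq m/2$ in one chamber, running between the two sheets of a wall of that chamber. Join up its strips in the same way, extend both ends within their sheets to the wall, and close up along a fibre of the wall. Again project and retract onto $Y$. The fibre is sent to a fibre in a segment or 2-cell that $Y_0$ shares with a prism of a large block. After sliding it across this 2-cell if necessary, it is an exposed segment. We have found a half-circuit of length $a$. In both cases $\mu(Y) \leq m$. \hfill $\square$\\

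\noindent \textbf{Proof of Theorem \ref{local}.} Let $\phi \colon Y \to Y'$ be an isomorphism between the $N$-models of two such surfaces. The natural map $Y \to M$ is homotopic to the composition of $\phi$ with $Y' \to M$, by a homotopy that keeps each cell in its simplex of $\T$. In particular, points of $\partial M$ stay in $\partial M$. So $\phi$ preserves null-homotopic closed paths and essential paths. It also preserves the marked annuli, the exposed segments and the cells in $\partial_h X$. It therefore takes circuits to circuits and half-circuits to half-circuits, and the same is true of $\phi^{-1}$. Hence $\mu(Y) = \mu(Y')$, and Proposition \ref{formula} completes the proof. \hfill $\square$\\

It remains to prove Lemma \ref{large}. We show that if either conclusion fails, then $W$ lies in a disc or annulus of bounded weight.\\

\noindent \textbf{Proof of Lemma \ref{large}.} Each curve of $\partial W$ is either a whole boundary curve of $\partial_h X$, or is made from a bounded number of arcs that follow cells of $Y_0$ or parts of such boundary curves. Push those parts of $\partial W$ that lie on $\partial M$ slightly into $W$. Then each curve of $\partial W$ misses the 1-skeleton and crosses the 2-skeleton at most $\ell$ times, where $\ell$ is bounded.

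Up to homotopy in the complement of the 1-skeleton, only finitely many loops cross the 2-skeleton at most $\ell$ times. The conjugacy problem in $\pi_1(M)$ is solvable \cite{preaux}. So we can decide which of these loops are null-homotopic, and which are freely homotopic to a curve of slope $s$. For each loop of the first kind we search for a singular disc that it bounds. For each loop of the second kind we search for a singular annulus joining it to $\partial M$. Let $w$ be the greatest weight of the maps that we find. Then $w$ is bounded.

Suppose that $W$ lies in a subsurface $Z$ of $\partial_h X$ of weight at most $w$, whose frontier consists of at most two curves that each cross the 2-skeleton at most $\ell$ times. A normal disc that meets $Z$ either meets this frontier or has a vertex in $Z$. So a bounded number of normal discs meet $Z$. Every prism of $B$ meets $W$, and so the size of $B$ is at most some bounded number, which we take to be $N$. It is now enough to find such a $Z$ when $P$ has boundary and (1) or (2) fails. There are three cases.

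\vskip 4pt
\noindent \textbf{Case 1: $H$ is trivial.} Since $S$ is $\pi_1$-injective, $W$ lies in a disc $Z \subseteq \partial_h X$ bounded by a curve of $\partial W$. Regard $Z$ as a part of $S$, and replace it by a singular disc of weight at most $w$ with the same boundary. As $M$ is aspherical, this changes the inclusion of $S$ by a homotopy. By Theorem \ref{jrthm}, $Z$ has weight at most $w$.

\vskip 4pt
\noindent \textbf{Case 2: $H$ is non-trivial and preserves a boundary line of $P$.} Let $W^+$ be the union of $W$ with all discs in $\partial_h X$ bounded by curves of $\partial W$. This surface is $\pi_1$-injective, and its fundamental group is a non-trivial subgroup of that of a boundary curve $\sigma$ of $\partial_h X$. So $W^+$ is an annulus parallel to $\sigma$. Hence $W$ lies in an annulus $Z$ bounded by $\sigma$ and a curve $c$ of $\partial W$.

Let $Z^*$ be a singular annulus of weight at most $w$ from $c$ to $\partial M$. Let $g$ be represented by $c$, and lift $c$ to a closed curve in $\wt M/\langle g \rangle$. Both $Z$ and $Z^*$ lift to annuli that start on this curve. By (F2), they end on the same component of the boundary of $\wt M/\langle g \rangle$. The inclusion of this component is a homotopy equivalence. So $Z$ and $Z^*$ are homotopic, keeping $c$ fixed and the other end in $\partial M$. By Theorem \ref{jrthm}, $Z$ has weight at most $w$.

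\vskip 4pt
\noindent \textbf{Case 3: $H$ is non-trivial and $P = P'$.} A fibre of $L_B$ in $\partial M$ would lift to an arc across a strip, and this would join distinct sheets. So $L_B$ misses $\partial M$, and its frontier consists of annuli. Define $W^+$ as in Case 2. It is $\pi_1$-injective, has non-empty boundary and is not a disc. Hence $\wt W$ has at least two boundary lines, $\wt c_1$ and $\wt c_2$ say. Each $\wt c_i$ is one side of a lift of a frontier annulus $A_i$. Let $\wt c_i^{\,\prime} \subseteq \partial \wt W'$ be the other side.

Both $\wt c_i$ and $\wt c_i^{\,\prime}$ lie in $P$, and both are preserved by a generator $g_i$ of $\pi_1(A_i)$. So the two curves of $\partial A_i$ are essential and homotopic in $\partial_h X$, and they cobound an annulus $Z_i$ there. The component of $\partial_h X$ in question has negative Euler characteristic, so each of these curves has only one $g_i$-invariant lift to $P$. Thus the region of $P$ between $\wt c_i$ and $\wt c_i^{\,\prime}$ is a lift of $Z_i$.

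The connected surface $\wt W'$ is either equal to $\wt W$ or disjoint from it, so it cannot lie beyond both $\wt c_1$ and $\wt c_2$. Choose $i$ so that $\wt c_i^{\,\prime}$ is on the same side of $\wt c_i$ as $\wt W$. The region between these two lines then contains $\wt W$, and so $W \subseteq Z_i$.

The annuli $Z_i$ and $A_i$ lift to annuli with the same boundary in $\wt M/\langle g_i \rangle$. This space is homotopy equivalent to a circle, and both annuli carry its fundamental group. So with suitable parametrisations they are homotopic relative to their boundary. The annulus $A_i$ misses the 1-skeleton, and hence $Z_i$ has weight zero by Theorem \ref{jrthm}. We take $Z = Z_i$. \hfill $\square$

\section{The Algorithm}

The algorithm of Theorem \ref{main} has the following steps.

\vskip 4pt
\noindent \textbf{Step 1:} Triangulate the exterior $M$ of $K$, and compute a finite set of integral slopes that contains every integral boundary slope.

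\vskip 4pt
\noindent \textbf{Step 2:} Decide whether $K$ is a torus knot or a cable knot. If it is, construct the cabling annulus and remove its slope from the set.

\vskip 4pt
\noindent \textbf{Step 3:} For each remaining slope, construct the list of Theorem \ref{list} and keep the surfaces that have two boundary curves.

\vskip 4pt
\noindent \textbf{Step 4:} If $K$ is a cable of a non-trivial knot, apply Theorem \ref{list} to the exterior of the companion, and extend the resulting surfaces with one marked annulus across the cable space.

\vskip 4pt
\noindent \textbf{Step 5:} Close up each surface from Steps 2, 3 and 4 with an annulus through $K$. Let $F_i$ be the component containing $K$, and compute $r(F_i,K)$.

\vskip 4pt
Step 1 is provided by \cite{js}. Step 2, and the construction of the cable space with its Seifert fibration, are provided by the algorithm for finding the characteristic submanifold \cite{jt, mat}. We take the other steps in order.

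\begin{theorem} \label{list}
Let $s$ be a non-annular slope on the exterior $M$ of a non-trivial knot. One can construct a finite list of marked surfaces of slope $s$ with the following property. For each essential marked surface $S$ of slope $s$, there is an essential marked surface $S'$ on the list such that:
\begin{enumerate}
\item $\girth(S') = \girth(S)$.
\item $S'$ and $S$ have the same number of marked annuli.
\item If $S$ has exactly two boundary curves then so does $S'$.
\end{enumerate}
\end{theorem}

\noindent \textbf{Proof.} Construct $\T$, and compute the number $N$ of Theorem \ref{local}. Sort the normal marked surfaces of slope $s$ into classes according to three pieces of data: the set of normal disc types that occur, whether or not there are exactly two boundary curves, and the isomorphism type of the $N$-model. There are finitely many classes. We claim that we can decide whether each one is empty, and find a member if it is not.

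A \emph{Presburger formula} is a first order formula over the integers in the language of addition and order. There is an algorithm to decide whether such a formula has a solution \cite{pres}, and a solution can then be found by searching. So it is enough to describe each class by a Presburger formula.

Fix the set of disc types, with at most one quadrilateral type in each tetrahedron, and let $x$ be the vector of their multiplicities. The entries of $x$ are positive and satisfy the matching equations. The normal coordinates of the boundary must be $2j$ times those of the normal curve of slope $s$, where $j = 1$ or $j > 1$ according to the class. These conditions are linear in $x$ and $j$.

Orient each edge of $\T$, and number the segments along it consecutively. The 3-cells that are not prisms are determined, up to normal isotopy, by the set of disc types. A prism is specified by a disc type $d$ and an integer $i$ with $1 \leq i < x_d$. In either case, the numbers of the segments of the 3-cell are given by explicit integral affine functions of $x$ and $i$. All identifications between 3-cells can be read off from the segments that they share. Hence every incidence relation in $X$ is expressed by linear equations.

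A marking is specified by the number of one segment in each marked annulus. A marked annulus has a bounded number of cells, so a bounded number of quantifiers suffices to say that a segment belongs to it. Thus there is a Presburger formula saying that a given 3-cell is a core cell. There is also one saying that a prism lies in a block of size at most $N$ that meets $Y_0$. It asserts that there is a connected set of at most $N$ non-core prisms that includes the given one, meets a core cell, and includes every non-core prism sharing a 2-cell with one of its members. Finally, for a given finite complex, we can assert that there are distinct 3-cells with the same types, incidences and marking as that complex, and that these are exactly the 3-cells of the $N$-model. This proves the claim.

The list consists of one member of each non-empty class. Let $S$ be an essential marked surface of slope $s$. Isotope it to be least weight, carrying the marking along, and let $S'$ be the chosen member of its class. Then (2) and (3) hold. The surface $S'$ is orientable and has the same disc types as $S$, so it is essential and least weight by Theorem \ref{tolthm}. Now (1) follows from Theorem \ref{local}. \hfill $\square$\\

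Next suppose that $K$ is a cable of a non-trivial knot $J$, with winding number $p \geq 2$. Then $M = M_J \cup_T Q$, where $M_J$ is the exterior of $J$ and $T = \partial M_J$. The cable space $Q$ is Seifert fibred over an annulus with one cone point of order $p$. Let $s$ and $s_J$ be the fibre slopes on $\partial M$ and $T$. Then $s$ is the slope of the cabling annulus. The slope $s_J$ meets the meridian of $J$ exactly $p$ times, so by (F2) it is non-annular for $M_J$.

Let $R \subseteq M_J$ be a marked surface of slope $s_J$, with $2k+2$ boundary curves and a single marked annulus $A$. In the base of $Q$, choose two disjoint arcs from the ends of the image of $A$ to the other boundary circle, so that they cut off a rectangle that is adjacent to the image of $A$ and misses the cone point. Join the images of the other $2k$ boundary curves in pairs by $k$ nested arcs around the cone point. The union of $R$ with the vertical annuli over these $k+2$ arcs is a surface in $M$ with two boundary curves. We mark both of its annuli and call it an \emph{extension} of $R$.

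\begin{proposition} \label{cable}
With this notation, the following hold:
\begin{enumerate}
\item An essential surface in $M$ that has no closed components and has exactly two boundary curves, of slope $s$, is isotopic to the cabling annulus or to an extension of an essential marked surface.
\item If $R$ is essential, then any extension $S$ of $R$ is essential and $\girth(S) = \girth(R)$.
\end{enumerate}
\end{proposition}

\noindent \textbf{Proof.} For (1), isotope the surface to meet $T$ minimally. It then meets $M_J$ and $Q$ in essential surfaces. The part in $Q$ has boundary curves that are fibres, so it may be made vertical. It therefore lies over a system of essential arcs, with exactly two endpoints on the image of $\partial M$. If one arc joins these two points, the surface is the cabling annulus. Otherwise two arcs run from them to the image of $T$, cutting the base into two discs. Each other arc has both ends on the image of $T$ and is essential, so it goes around the cone point. These arcs are nested, and the surface is an extension.

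For (2), the surface $S$ is essential because it is made by gluing essential surfaces along the incompressible torus $T$. The lifts of $M_J$ and $Q$ are arranged in $\wt M$ in the pattern of a tree. Applying (F1) to these pieces, we see that a sheet of $S$ meets each lift of $T$ in at most one line, and meets each lift of $M_J$ or $Q$ in a connected or empty set. So the lifts of the annuli of $T - \partial R$ other than $A$ are walls. They give two kinds of chamber.

A chamber of the first kind is a component of a lift of $M_J$ cut along the preimage of $R$, with a product region attached along each lift of $A$. These regions lie over the rectangle in the base of $Q$, and each one joins a lift of $A$ to a strip of $S$. So the strips in this chamber, with the sheets that they meet, form a copy of the corresponding part of $\Gamma(R)$. Every cycle in $\Gamma(R)$ appears in such a chamber, and hence $\girth(S) \leq \girth(R)$.

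A chamber of the second kind covers a fibred solid torus in $Q$. If it contains a strip of $S$, it is the product of a line with a polygon, which has 6 sides when $k \geq 1$ and $4p$ sides when $k = 0$. Alternate sides lie in sheets, and these sheets are all distinct. The remaining sides are strips and walls, and no sheet meets two of these strips. So a reduced path with strips in this chamber has length one. Its endpoints are not the two sheets of a wall of the chamber, because the polygon has more than four sides.

Now apply Lemma \ref{cut} to a cycle of length $m$ in $\Gamma(S)$. By the previous paragraph, the chamber that it provides is of the first kind. In the first alternative we obtain a cycle of length $m$ in $\Gamma(R)$. In the second we obtain a reduced path in $\Gamma(R)$, of length at most $m/2$, between the two sheets of an unmarked strip of $R$. A generator of the stabiliser of this strip fixes both endpoints of the path. It does not fix the first edge, for otherwise it would preserve two boundary lines of one sheet, and $R$ would have an annulus component. Lemma \ref{double} gives $\girth(R) \leq m$. Hence $\girth(R) \leq \girth(S)$. \hfill $\square$\\

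Step 5 needs the following, which we prove after the main theorem.

\begin{proposition} \label{single}
There is an algorithm to compute $r(F,K)$ from a closed connected surface $F \subseteq S^3$ and a non-trivial knot $K \subseteq F$.
\end{proposition}

\noindent \textbf{Proof of Theorem \ref{main}.} Carry out Steps 1 to 5, choosing one extension of each surface in Step 4. The slopes in Step 3 are non-annular by (F2). Every surface passed to Step 5 has two boundary curves of integral slope, so it can be closed up by an annulus through $K$.

Let $F$ be a closed connected surface containing $K$ with $r(F,K) \geq 2$, and let $S = F \cap M$, with both annuli marked. Then $S$ has no closed components. By Lemma \ref{ess} and Proposition \ref{rgirth}, it is essential and has girth $r(F,K)$. We claim that one of the surfaces passed to Step 5 is essential and has the same girth, when both of its annuli are marked.

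If the slope of $S$ is non-annular, this follows from Theorem \ref{list}. If the slope is annular and $K$ is a torus knot, then $S$ can be made vertical in the Seifert fibration of $M$, so it is the cabling annulus. In the remaining case $K$ is a cable of a non-trivial knot. By Proposition \ref{cable}, $S$ is then the cabling annulus or an extension of an essential marked surface $R$. In the latter event, Theorem \ref{list} supplies an essential $R'$ with one marked annulus and the same girth as $R$. By Proposition \ref{cable} again, the extension of $R'$ made in Step 4 is essential and has the same girth as $S$. This proves the claim.

Passing to the component $F_i$ that contains $K$ discards only closed components, and so does not change the girth. By Proposition \ref{rgirth}, $r(F_i,K) = r(F,K)$. \hfill $\square$\\

The proof of Proposition \ref{single} is a version of the wave argument that goes back to Whitehead \cite{white}.\\

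\noindent \textbf{Proof of Proposition \ref{single}.} We treat the two sides of $F$ separately. Let $V$ be the closure of one of them, which is irreducible. For a compression disc $D \subseteq V$, write $|D|$ for the geometric intersection number of $\partial D$ with $K$. Call a finite family $\D$ of disjoint compression discs \emph{complete} if $V$ cut along $\D$ has no compression discs. Such a family can be constructed by Haken's algorithm \cite{mat}. If it is empty then $V$ contributes nothing, so suppose that it is not.

An \emph{improvement} of $\D$ replaces some $D \in \D$ by two compression discs $D'$ and $D''$ such that:
\begin{enumerate}
\item $D'$ and $D''$ are disjoint from each other and from $\D$.
\item $\partial D$, $\partial D'$ and $\partial D''$ bound a pair of pants in $F$ whose interior misses $\D$.
\item $|D'| < |D|$ and $|D''| < |D|$.
\end{enumerate}
The three discs and the pair of pants bound a ball, so the new family is complete. An improvement decreases $\sum_{D \in \D} 3^{|D|}$, and so only finitely many can be made in succession.

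Keep $K$ and $\partial \D$ in minimal position. A curve in $F$ that misses $\partial \D$ bounds a disc in $V$ exactly when it bounds a disc in the boundary of $V$ cut along $\D$. This condition can be checked, and it is preserved by orientation-preserving homeomorphisms of $F$ that fix $K \cup \partial \D$. Up to these homeomorphisms and isotopy, there are only finitely many curves, or pairs of disjoint curves, that miss $\partial \D$ and meet $K$ at most a given number of times. They can be listed by listing the topological types of the arcs and curves that they leave in $F$ cut along $K \cup \partial \D$. So we can find an improvement whenever one exists. We can also compute the least value of $|E|$ among the compression discs $E$ that are disjoint from $\D$, since this is at most $|D|$ for any $D \in \D$.

Make improvements until none is possible. It remains to show that the minimum of $|E|$ over all compression discs in $V$ is now attained by a disc disjoint from $\D$. Let $E$ attain the minimum. Put $K$, $\partial E$ and $\partial \D$ pairwise in minimal position, and remove the closed curves of $E \cap \D$. If any arcs remain, then they cut off at least two outermost subdiscs of $E$. One of these contains $a \leq |E|/2$ points of $K$. It meets a disc $D \in \D$ in an arc, which divides $\partial D$ into two arcs containing $y$ and $|D| - y$ points of $K$.

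Surgering $D$ along the subdisc gives discs $D'$ and $D''$ that satisfy (1) and (2). They are compression discs, because $\partial E$ and $\partial D$ form no bigons. Moreover,
$$|D'| \leq a + y \quad \textrm{and} \quad |D''| \leq a + |D| - y.$$
Condition (3) must fail, so after relabelling we have $|D''| \geq |D|$. Then $y \leq a$, and hence $|D'| \leq 2a \leq |E|$. So $D'$ attains the minimum and is disjoint from $\D$. \hfill $\square$

\end{document}
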